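# Simple K\*-groups of finite Morley rank and 2-rank at least three are algebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burdges proved that a simple K\*-group of finite Morley rank with Prüfer 2-rank at least three is algebraic. We show that it is enough for the group to contain an elementary abelian subgroup of order 8. This proves the Generic Algebraicity Conjecture of Burdges and Cherlin. The main new step eliminates an exotic configuration of type $G_2$ in characteristic 3, whose finite analogue is eliminated by character theory.

## 1. Introduction

A *K\*-group* is a group of finite Morley rank whose proper infinite definable simple sections are algebraic groups over algebraically closed fields. A minimal counterexample to the Cherlin–Zilber conjecture is a simple K\*-group. Write $m_2(G)$ for the supremum of the ranks of elementary abelian 2-subgroups of $G$, and $\operatorname{pr}_2(G)\le m_2(G)$ for the Prüfer 2-rank.

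**Previous results.** Let $G$ be an infinite simple K\*-group.

* If $m_2(G)$ is infinite, then $G$ is algebraic (Altınel–Borovik–Cherlin [ABC]). This does not need the K\* hypothesis.
* If $\operatorname{pr}_2(G)\ge3$, then $G$ is algebraic (Burdges [Bu3]). Borovik and Burdges [BB] extended this to normal 2-rank at least 3.
* Burdges and Cherlin [BC1] conjectured that $m_2(G)\ge3$ suffices, and called this the *Generic Algebraicity Conjecture*.
* Their 2022 manuscripts [BC3], surveyed in [Ch2], come closest to it. Working in a class larger than the K\*-groups, they reduce the remaining case to two configurations. The first gives $\mathrm{PSp}_4$. The second gives either $G_2$ or an exotic configuration in characteristic 3, in which a maximal unipotent subgroup is too small. The exotic configuration was left open, even for K\*-groups.

Altseimer [Al] had earlier studied the recognition of $G_2$ in the absence of bad fields.

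We prove the conjecture.

> **Theorem.** Let $G$ be an infinite simple K\*-group of finite Morley rank with $m_2(G)\ge 3$. Then $G$ is an algebraic group over an algebraically closed field.

The only simple algebraic groups that fail the hypothesis $m_2\ge3$ are $\mathrm{PSL}_2$ and $\mathrm{PSL}_3$ in characteristic different from 2.

**What is new.** The decisive step is Proposition 6.2. In the $G_2$ configuration, the normalizer of an elementary abelian group of order 8 contains a Frobenius group of order 21. In the exotic case we show that its elements of order 7 neither lie in a torus nor centralize a nontrivial 7-unipotent subgroup. This contradicts the torality theorem of [BC2].

The proof uses only published results, and in particular does not depend on [BC3]. Lemmas 3.2 and 3.3 give a short reduction to the two configurations. The division into these configurations and the aim of constructing a BN-pair follow [BC3] and the finite theory of Fong and Wong [FW]. The idea of finding a subgroup of type $A_2$ in the centralizer of a toral element also comes from the finite theory. We make no claim about the larger class of groups considered in [BC3].

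## 2. Quoted results

Let $G$ be as in the Theorem. By [ABC] and [Bu3] we may assume that $G$ has odd type and that $\operatorname{pr}_2(G)\le2$.

Unsubscripted centralizers and normalizers are taken in $G$. We write $d(x)$ for the definable hull of $x$, and $F^\#=F\setminus\{1\}$. A *$2^\perp$-group* is a group without involutions. The largest definable connected normal $2^\perp$-subgroup of $H$ is $O(H)$, and $\overline H=H/O(H)$. A *$p$-torus* is a divisible abelian $p$-group. A *$p$-unipotent* group is a definable connected nilpotent $p$-group of bounded exponent.

We use the basic theory in [BN] freely, including the following.

* Connected definable subgroups generate a connected definable subgroup.
* A connected solvable group has nilpotent derived subgroup.
* $p$-elements lift from definable quotients.
* Sylow 2-subgroups are locally finite and conjugate.
* A definable $2^\perp$-group is uniquely 2-divisible, and a definable fixed-point-free involutory automorphism inverts it.
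* The additive group of a field of finite Morley rank and characteristic 0 has no proper nontrivial definable subgroup.

**Fact 1** ([Ch1], [AlB], [BC2]). Let $H$ be a connected group of finite Morley rank.

(a) Its maximal $p$-tori are conjugate, as are its maximal divisible abelian torsion subgroups. If $D$ is a $p$-torus, then $C_H(D)$ is connected and has finite index in $N_H(D)$, and the union of its conjugates is generic in $H$.

(b) If $x$ is a $p$-element and $C_H^\circ(x)$ has no nontrivial $p$-unipotent subgroup, then $x$ lies in a $p$-torus. If $H$ has no nontrivial $p$-unipotent subgroup, then a $p$-element centralizing a maximal $p$-torus lies in that torus.

**Fact 2** ([Bu1, §3]). Let a finite 2-group $F$ act definably on $H$ and normalize a definable normal solvable $2^\perp$-subgroup $R$. Then $C_H(F)$ maps onto $C_{H/R}(F)$. If $R$ is connected, so is $C_R(F)$. If $F$ is a four-group, then $R=\langle C_R(f):f\in F^\#\rangle$.

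**Fact 3** ([Bo, Theorem 5.12], [BN, Theorem 8.4], [AC]). If $H<G$ is definable and connected, then $O(H)$ is solvable. The group $\overline H$ is a central product of a definable divisible abelian group and of quasisimple algebraic groups, its *components*, over algebraically closed fields of characteristic $\ne2$.

An element of $G$ normalizing a definable quasisimple algebraic section induces on it the product of an inner and a graph automorphism. A perfect central extension of finite Morley rank of a quasisimple algebraic group is algebraic.

**Fact 4** ([BC1]). If a four-group $F\le G$ normalizes a definable connected subgroup $H\le G$, then $H=\langle C_H^\circ(f):f\in F^\#\rangle$. This includes the case $H=G$.

Let $U_p(H)$ be the subgroup generated by the $p$-unipotent subgroups of $H$. For $r\ge1$, let $U_{0,r}(H)$ be Burdges' characteristic zero analogue. It is generated by the definable connected abelian subgroups $R$ that have a unique maximal proper definable connected subgroup $J$, with $R/J$ torsion-free of rank $r$. Let $r(H)$ be the largest $r$ with $U_{0,r}(H)\ne1$, or $0$ if there is none.

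**Fact 5** ([Bu1], [Bu2]; see also [Bu3, §1]). Let $H$ be connected and solvable.

(a) $U_p(H)$ is $p$-unipotent, and $U_{0,r}(H)$ is nilpotent for $r\ge r(H)$.

(b) A surjective definable homomorphism from $H$ maps $U_p$ onto $U_p$ and $U_{0,r}$ onto $U_{0,r}$. Hence $r(H)=\max(r(K),r(H/K))$ for definable $K\trianglelefteq H$.

(c) If $Q=U_{0,r}(Q)$ is nilpotent and $R<Q$ is definable, then $U_{0,r}(N_Q(R))\not\le R$.

(d) If $r(H)=0$ and $U_p(H)=1$ for all $p$, then $H$ is a good torus. In particular, every connected definable group normalizing $H$ centralizes it.

(e) For an infinite field $k$ of finite Morley rank, $r(k^\times)<\operatorname{rk}k$. In characteristic 0, $k^+=U_{0,\operatorname{rk}k}(k^+)$.

Suppose a four-group $F$ normalizes a connected solvable $2^\perp$-group $R$. Applying Facts 2 and 5(b) along the derived series gives
$$r(R)=\max_{f\in F^\#}r(C_R(f)).\tag{2.1}$$

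**Fact 6** ([Bu3, §§2.1–2.2]). Let $A\le G$ be elementary abelian of order 8. Let $r^*$ be the maximum of $r(k^\times)$ over the base fields $k$ of the components of the groups $\overline{C^\circ(a)}$, $a\in A^\#$, with $r^*=0$ if there are no components. Then for every $a\in A^\#$:

(a) $U_p(O(C(a)))=1$ for all $p$, and $r(O(C(a)))\le r^*$.

(b) The subgroup generated by all $U_p(C(a))$ and all $U_{0,r}(C(a))$ with $r>r^*$ is a central product of definable quasisimple groups and an abelian group.

In [Bu3] the alternative to these conclusions is a proper weak 2-generated core. The 2-Generated Core Theorem of [BC1] excludes that alternative.

**Fact 7** ([AB, §7.8], [KTV]). Let $n\in\{4,6\}$. Suppose that $G$ has a definable subgroup $T$ and nontrivial definable connected subgroups $X_j$, $j\in\mathbb Z/2n$, such that:

1. $T$ normalizes each $X_j$, and $G=T\langle X_j:j\in\mathbb Z/2n\rangle$;
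2. $[X_i,X_j]\le\langle X_{i+1},\dots,X_{j-1}\rangle$ for $i<j<i+n$;
3. for $x\in X_j^\#$, some $m(x)\in X_{j+n}xX_{j+n}$ conjugates each $X_i$ to $X_{2j+n-i}$, and $m(x)T$ depends only on $j$;
4. neither $X_0$ nor $X_{n+1}$ lies in $\langle X_1,\dots,X_n\rangle$.

Then $G$ is algebraic. Indeed, these are the axioms of a root group datum, so $G$ has a definable Moufang BN-pair of rank 2. By [KTV], an infinite simple group of finite Morley rank with such a BN-pair is $\mathrm{PSL}_3$, $\mathrm{PSp}_4$ or $G_2$ over an algebraically closed field.

## 3. Reduction to two Weyl groups

Fix a maximal 2-torus $D$. By Sylow conjugacy, some elementary abelian group $E$ of order 8 normalizes $D$. By Fact 1(b), $C_E(D)\le D$. If $D$ had Prüfer rank at most 1, we would get $|E|\le4$. So $D$ has Prüfer rank 2. Put
$$V=\Omega_1(D),\qquad T=C(D),\qquad W=N(D)/T,\qquad H_v=C^\circ(v)\quad(v\in V^\#).$$
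The group $T$ is connected, and $W$ is a finite subgroup of $\operatorname{Aut}D=\mathrm{GL}_2(\mathbb Z_2)$. Let $W_0=N_0/T$ be the kernel of the action of $W$ on $V$. By Fact 1, every involution is conjugate into $V$. By a Frattini argument, elements of $V$ that are conjugate in $G$ are conjugate under $W$.

A *reflection* is an involution $s\ne-1$ of $\operatorname{Aut}D$. It inverts the rank one 2-torus $D_s=[D,s]$ and centralizes $D_{-s}$. Let $v_s$ be the involution of $D_s$. Then $s$ is trivial on $V$ if and only if $v_s\ne v_{-s}$. For the forward implication, note that $(1+s)/2$ is then an idempotent endomorphism of $D$.

**Lemma 3.1.** There is an elementary abelian group $A$ of order 8 with $V<A\le N_0$. Either $-1\in W_0$, or case (i) below holds. If $W$ contains a reflection, then one of the following holds.

(i) $W=W_0=\langle s\rangle$ for a reflection $s$.

(ii) $W=\{\pm1,\pm s\}$ for a reflection $s$ with $v_s=v_{-s}$.

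(iii) $W_0=\{\pm1,\pm s\}$ for a reflection $s$. Either $W=W_0$, or $W$ is dihedral of order 8 and its other reflections $\pm t$ satisfy $v_t=v_{-t}=v_sv_{-s}$.

(iv) $W_0=\{\pm1\}$ and $W$ is dihedral of order 12.

*Proof.* An elementary abelian 2-subgroup of $\mathrm{GL}_2(\mathbb Q_2)$ has order at most 4, and contains $-1$ if it has order 4. So either $E\ge V$, or some element of $E$ inverts $D$. In both cases we obtain $A$. In particular $W_0\ne1$.

The square of an element of $W_0$ is congruent to 1 modulo 4 and has finite order, so it is trivial. Hence $W_0$ is $\langle s\rangle$, $\{\pm1,\pm s\}$ or $\{\pm1\}$, with $s$ a reflection.

In the first case $W$ fixes $v_s$ and $v_{-s}$, which gives (i). In the second, $W$ permutes these two involutions, so $|W:W_0|\le2$. An element outside $W_0$ interchanges $D_s$ and $D_{-s}$, so either it or its product with $s$ is a reflection. This gives (iii). In the third case, if $W$ contains a reflection, then $W/W_0\le\mathrm{Sym}_3$ has order 2 or 6. This gives (ii) or (iv). ∎

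Let $T\le H<G$ with $H$ definable and connected, and put $W(H)=N_H(D)/T$. The groups $T$ and $N_H(D)$ map onto the centralizer and normalizer of $\overline D$ in $\overline H$. This follows from Fact 2, applied to a large finite subgroup of $D$, and a Frattini argument. A maximal 2-torus of a component is Zariski dense in a maximal torus. Therefore $W(H)$ is the product of the Weyl groups of the components of $\overline H$.

In particular $W(H)$ is generated by reflections. Also $H$ is solvable exactly when $W(H)=1$, and then $H=O(H)T$. Thus $T$ is solvable. Since $C(D_{-s})$ is connected,
$$s\in W(H_{v_{-s}})\quad\text{for every reflection }s\in W.\tag{3.1}$$

Let $\Omega$ be the set of definable connected solvable $N_0$-invariant subgroups containing $T$.

**Lemma 3.2.** The group $B^*=\langle T,\ O(H_v):v\in V^\#\rangle$ is the greatest element of $\Omega$. In particular it is solvable.

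*Proof.* We first show the following.

(∗) *If $B\in\Omega$ lies in a proper definable connected $N_0$-invariant subgroup $H$, then $B\le O(H)T$.*

Choose $x\in N_0$ inducing $-1$, or inducing $s$ in case (i). On each component of $\overline H$, the element $x$ inverts the maximal torus determined by $D$, and so interchanges opposite root groups. Project $B$ to a simple factor of $\overline H/Z(\overline H)$. The Zariski closure of the image is connected, solvable and $x$-invariant, and contains the maximal torus. It therefore contains no root group, and equals that torus. So the image of $B$ in $\overline H$ centralizes $\overline D$, which proves (∗).

For $B\in\Omega$ we get $C_B^\circ(v)\le O(H_v)T$ for all $v\in V^\#$. Hence $B\le B^*$ by Fact 4. Each $O(H_v)T$ belongs to $\Omega$, so it remains to show that $\Omega$ has only one maximal element.

Put $r=r(T)$. The multiplicative group of each field occurring in Fact 6 is a section of $T$, so $r(O(H_v))\le r^*\le r$. If $r=0$, then Facts 6(a) and 5(d) give $O(H_v)\le T$, and $\Omega=\{T\}$.

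Suppose $r>0$. For $B\in\Omega$ we have $B=O(B)T$ and $C_{O(B)}(v)\le O(H_v)T$. So $r(B)=r$ by (2.1), and $U_{0,r}(B)$ is nilpotent.

If $\Omega$ has distinct maximal elements $B_1,B_2$, choose them so that $R=U_{0,r}(B_1\cap B_2)$ has maximal rank. Then $R\ge U_{0,r}(T)\ne1$, so $H=N^\circ(R)$ is proper. Let $B_3$ be a maximal element of $\Omega$ containing $O(H)T$. By (∗), $N^\circ_{B_i}(R)\le B_3$ for $i=1,2$.

If $R=U_{0,r}(B_i)$, then $B_i\le B_3$. Otherwise $U_{0,r}(B_i\cap B_3)>R$ by Fact 5(c). In either case $B_i=B_3$. Thus $B_1=B_2$, a contradiction. ∎

**Lemma 3.3.** $W(H_z)\ne W$ for every $z\in V^\#$.

*Proof.* Suppose $W(H_z)=W$. Then $W$ fixes $z$, and $C(z)=H_z$ by a Frattini argument. A conjugate of $z$ lying in $C(z)$ is $H_z$-conjugate into $V$, and so equals $z$. Thus distinct conjugates of $z$ never commute.

Let $x,x'\in z^G$ and $R=d(xx')$. The involution $x$ inverts $R$, and $R/R^2$ is generated by the image of $xx'$. So every element of $xR$ is conjugate to $x$ or to $x'$. If $i\in R$ were an involution, $x$ and $xi$ would be distinct commuting conjugates of $z$. Hence $R$ is a $2^\perp$-group, and the square root of $xx'$ in $R$ conjugates $x$ to $x'$.

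Let $a\in V^\#$. We claim that $\bar z$ is central in $\overline{H_a}$. Otherwise it acts nontrivially on a root subgroup of type $A_1$, and inverts a maximal torus of that subgroup. Take $\bar h$ of order 4 in this torus. Then $\bar z\bar z^{\bar h}$ is an involution, so $d(zz^h)$ contains an involution, which is impossible.

Since $C(a)=N_{C(a)}(D)H_a$, it follows that
$$z^G\cap C(a)=z^{C(a)}=z^{H_a}\subseteq zO(H_a).$$
Taking square roots as above, we get $z^G\cap C(a)=z^{O(H_a)}$.

Now fix $a\in V\setminus\langle z\rangle$, and let $x\in z^G$ be arbitrary. Let $q$ be the square root of $xx^a$ in $d(xx^a)$, and put $y=xq\in z^G$. Both $x$ and $a$ invert $q$. Hence $y^a=x^aq^{-1}=y$ and $x^y=x^a$. Write $y=z^g$ with $g\in O(H_a)$. Since $x$ commutes with $ya=(za)^g$, we have
$$x^{g^{-1}}\in z^G\cap C(za)\subseteq zO(H_{za}).$$
Thus $x\in B^*$. So $G=\langle z^G\rangle$ is solvable, a contradiction. ∎

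If $W$ has no reflection, then every $H_v$ equals $O(H_v)T$, and $G=B^*$ by Fact 4. This is impossible. Cases (i) and (ii) are excluded by (3.1) and Lemma 3.3. **So case (iii) or case (iv) holds.**

## 4. A recognition lemma

In this section we assume the following condition, with $n=4$ or $6$. It will be verified in each of the two cases.

**(R)** The group $W$ is dihedral of order $2n$, and $C^\circ(V)=T$. For each reflection $s\in W$, the normal closure $L_s$ of $D_s$ in $H_{v_{-s}}$ is a definable $\mathrm{SL}_2$ or $\mathrm{PSL}_2$ whose Weyl group induces $s$. For each $v\in V^\#$,
$$H_v=T\prod_{v_{-s}=v}L_s.$$

Distinct factors $L_s$ of one $H_v$ commute, and $D_{-s}$ centralizes $L_s$. The group $T$ acts on $L_s$ by diagonal automorphisms. Call the two $T$-invariant maximal unipotent subgroups of $L_s$ its *root groups*. They are interchanged by $s$ and by $-1$, and each has stabilizer $\langle -s\rangle$ in $W$. They are centralized by $v_{-s}$ and inverted by the other two involutions of $V$.

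Choose root groups $X_0\le L_s$ and $X_1\le L_{s'}$, where $ss'$ has order $n$. The description of the stabilizers shows that any such choice extends to a labelling $X_j$, $j\in\mathbb Z/2n$, of all root groups, in which $W$ acts by the maps $i\mapsto\pm i+2m$. The groups $X_j$ and $X_{j+n}$ generate one of the $L_s$, and its reflection acts by $i\mapsto2j+n-i$.

Call a subgroup $R$ *admissible* if it is a definable solvable $T$-invariant $2^\perp$-group with $C_R(V)=1$. Put $\Sigma(R)=\{j:X_j\le R\}$. This set contains no pair $j,j+n$. Definable $T$-invariant subgroups of $R$ are admissible. If $X_j$ normalizes $R$, then $RX_j$ is admissible.

**Lemma 4.1.** An admissible group $R$ is generated by the root groups it contains, and is connected and nilpotent.

*Proof.* Let $V=\langle v,y\rangle$. The involution $y$ inverts $C_R(v)$, so $C_R(v)$ is abelian and equals $[C_R(v),y]$. It therefore lies in $H_v$, and then in the product of the factors $L_s$ of $H_v$.

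Its projection to each $L_s/Z(L_s)$ is normalized by the diagonal torus. So the projection lies in the normalizer of that torus or in a Borel subgroup containing it. Taking commutators with $y$, we see that $C_R(v)$ lies in a product of root groups, one from each factor.

The torus $T\cap L_s$ is transitive on the nonidentity elements of each root group of $L_s$, and centralizes the other factor if there is one. So $C_R(v)$ is itself a product of root groups. Fact 2 now gives the first assertion, and connectedness follows. Finally, $R=[R,T]\le(RT)'$ is nilpotent. ∎

**Lemma 4.2.** If an admissible group contains $n$ consecutive root groups, then $G$ is algebraic.

*Proof.* That group contains no further root groups. The group $W$ is transitive on intervals of $n$ indices, and every shorter interval is an intersection of two of them. So for each interval $I$ of at most $n$ indices, $X_I=\langle X_i:i\in I\rangle$ is admissible and $\Sigma(X_I)=I$.

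Let $i<j<i+n$. By Lemma 4.1 and the normalizer condition, $X_{[i,j-1]}$ and $X_{[i+1,j]}$ are normal in $X_{[i,j]}$. Therefore
$$[X_i,X_j]\le X_{[i,j-1]}\cap X_{[i+1,j]}=X_{[i+1,j-1]}.$$
We have verified conditions 2 and 4 of Fact 7. Condition 1 follows from (R) and Fact 4. Condition 3 is the usual calculation in $L_s$. ∎

## 5. Case (iii): the group $\mathrm{PSp}_4$

Let $s_1$ and $s_2=-s_1$ be the reflections in $W_0$. Put $D_i=D_{s_i}$, $y_i=v_{s_i}$ and $z=y_1y_2$.

### 5.1. The components

Neither $s_i$ lies in $W(C^\circ(V))$. Otherwise (3.1) would give $W(H_{y_i})=W$ when $|W|=4$, and $W(H_z)=W$ when $|W|=8$, contrary to Lemma 3.3.

If $s_1\in W(H_v)$, then $s_1$ is represented in the connected group $C_{H_v}(D_2)$, which centralizes $\langle v,y_2\rangle$. Hence $v=y_2$. The same argument applies to $s_2$. So
$$W(H_{y_2})=\langle s_1\rangle,\qquad W(H_{y_1})=\langle s_2\rangle.$$

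The unique component $\overline L_1$ of $\overline{H_{y_2}}$ has the form $\mathrm{PSL}_2(k_1)$. Indeed, if it were $\mathrm{SL}_2$, then $\overline V$ would be central, and Fact 2 would give $s_1\in W(C^\circ(V))$. Likewise $\overline{H_{y_1}}$ has a unique component $\overline L_2\cong\mathrm{PSL}_2(k_2)$. Choose the notation so that $\operatorname{rk}k_1\ge\operatorname{rk}k_2$.

If $|W|=4$, then $H_z$ is solvable. If $|W|=8$, then $W(H_z)=\{\pm1,\pm t\}$. In that case $\overline{H_z}$ has two components $\mathrm{SL}_2(k)$, with common centre $\langle\bar z\rangle$, which are interchanged by $s_2$.

*A component $\overline L$ of $\overline{H_v}$ whose field has maximal rank among these fields lifts isomorphically to a definable normal subgroup of $H_v$.* To see this, note that the rank of its field exceeds $r^*$, by Fact 5(e). By Fact 5(b) and (e), the group in Fact 6(b) covers the root groups of $\overline L$, and hence covers $\overline L$. One of its quasisimple factors therefore maps onto $\overline L$. That factor is normal in $H_v$, and is algebraic of type $A_1$ by Fact 3. The kernel is central and has no involutions, so it is trivial.

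Lift an involution of $\overline L_2$ inverting $\overline D_2$ to an involution $w\in N_{H_{y_1}}(D)$. It induces $s_2$. The three involutions of $F=\langle y_2,w\rangle$ are conjugate modulo $O(H_{y_1})$, hence conjugate in $H_{y_1}$. In particular $z'=y_1w$ is conjugate to $z$.

If $|W|=8$, then $w$ interchanges the components of $\overline{H_z}$. By Fact 2, $C^\circ(w)$ then has a definable section $\mathrm{PSL}_2(k)$. Since $C^\circ(w)$ is conjugate to $H_{y_2}$, we get $\operatorname{rk}k\le\operatorname{rk}k_1$. So in all cases $\overline L_1$ lifts to a group $L_1$, which is the last term of the derived series of $H_{y_2}$.

The involution $w$ centralizes $D_1$, so it acts on $L_1$ as $1$ or as $y_1$. Suppose it acts trivially. For each $f\in F^\#$, the group $C^\circ(f)$ is conjugate to $H_{y_2}$ and contains $L_1$. Comparing ranks, we see that $L_1$ is the last term of its derived series. Fact 4 then gives $L_1\trianglelefteq G$, a contradiction.

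Thus $z'$ centralizes $L_1$. It follows that $H_z$ is nonsolvable, that $|W|=8$, and that $\operatorname{rk}k_1\le\operatorname{rk}k$. Now $y_1$ and $y_2$ are conjugate, so all three fields have the same rank and all components lift. Denote the lifts by $L_1$, $L_2$ and $M_+,M_-$, and put $M=M_+M_-\trianglelefteq H_z$. Note that $w\in L_2$.

The group $O(H_z)$ centralizes $M\ge D$, so it lies in $T$. Hence $H_z=TM$ and $C^\circ(V)=T$. The group $O(H_{y_2})$ centralizes $y_1\in L_1$, so it lies in $C^\circ(V)=T$. Thus $H_{y_2}=TL_1$, and similarly $H_{y_1}=TL_2$. This proves (R) with $n=4$.

### 5.2. Four consecutive root groups

Let $X$ be a root group of $M_+$, and put $Y=X\times X^w$. For $a\in\{w,z'\}$ put
$$\Delta_a=\{mm^a:m\in M_+\}\cong\mathrm{PSL}_2(k),\qquad Y_a=\{xx^a:x\in X\}.$$
Then $\Delta_a=C_M^\circ(a)$ contains $D_1$, and is the last term of the derived series of $C^\circ(z,a)$. The group $Y_a$ is a maximal unipotent subgroup of $\Delta_a$ normalized by $D_1$. Since $y_1$ inverts $X$, we have $Y=Y_wY_{z'}$.

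Choose an involution $g\in L_2$ interchanging $y_2$ and $w$. It centralizes $D_1$ and interchanges $z$ and $z'$. Since $L_1$ centralizes $y_2$ and $z'$, we have $L_1^g\le\Delta_w$, with equality by rank. So $X_0:=Y_w^g$ is a root group of $L_1$.

Also, $g$ normalizes $\Delta_{z'}$ and centralizes $D_1$. It therefore acts diagonally on $\Delta_{z'}$ and normalizes $Y_{z'}$. Thus $Y^g=X_0Y_{z'}$. This group is abelian, so $X_0$ centralizes $Y_{z'}$. It then centralizes the $T$-conjugates of $Y_{z'}$, which generate $Y$.

Consequently
$$Q=X_0Y=X_0Y_wY_{z'}$$
is an abelian admissible group normalized by $g$. The tori $T\cap L_2$ and $(T\cap L_2)^g$ generate $L_2$, because no Borel subgroup of $L_2$ contains the four-group $F$. So $L_2$ normalizes $Q$.

Label the root groups starting from $X_0$ and $X_1=X$. Then $X^w=X_{-1}$ and $X_2\le L_2$. The admissible group $QX_2$ contains $X_{-1},X_0,X_1,X_2$. By Lemma 4.2, $G$ is algebraic.

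## 6. Case (iv): the group $G_2$

Now $W$ is dihedral of order 12 and induces $\mathrm{Sym}_3$ on $V$. Write $A=V\times\langle w\rangle$, so that $w$ inverts $D$. Let $\rho\in W$ have order 3.

### 6.1. Centralizers of involutions

The stabilizer in $W$ of $v\in V^\#$ is $\{\pm1,\pm s\}$, where $v_s=v_{-s}=v$. By (3.1) it equals $W(H_v)$, so $C(v)=H_v$. The two components of $\overline{H_v}$ both contain the central involution $\bar v$. The abelian factor contains no nontrivial 2-torus, so it is a $2^\perp$-group and is trivial. Thus
$$\overline{C(v)}\cong\mathrm{SL}_2(k)*\mathrm{SL}_2(k'),$$
with the centres identified. A noncentral involution of this group has nontrivial image in both $\mathrm{PSL}_2(k)$ and $\mathrm{PSL}_2(k')$.

By Fact 1(b) applied in $C(v)$, every four-group is conjugate to $V$. Hence $G$ is transitive on ordered pairs of distinct commuting involutions.

**Lemma 6.1.** $O(C(v))=1$.

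*Proof.* We first claim that $C_{O(C(v))}(u)\le O(C(u))$ for all commuting involutions $u,v$.

Suppose not. By transitivity, there is one simple factor $\mathrm{PSL}_2$ of $\overline{C(w)}/\langle\bar w\rangle$ in which all three connected groups $C_{O(H_v)}(w)$, $v\in V^\#$, have nontrivial image. These groups lie in $C^\circ_{B^*}(w)$, which is solvable by Lemma 3.2. So their images have a common fixed point on the projective line. Each image is an infinite subgroup of the torus centralizing the image of $v$, and so has the same two fixed points as $v$. Thus the image of $V$ is a four-group in a Borel subgroup of $\mathrm{PSL}_2$. This is impossible, and the claim follows.

For a four-group $F\le A$, put $\Theta_F=\langle O(C(f)):f\in F^\#\rangle$. By the claim and Fact 2, $\Theta_F\le\Theta_{F'}$ for any two such four-groups. So $\Theta=\Theta_F$ is independent of $F$, and is normalized by every $C(F)$.

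Apply Fact 4 to $H_v$ and a complement to $\langle v\rangle$ in $A$. It shows that $H_v$ normalizes $\Theta$. Hence $\Theta\trianglelefteq G$. But $\Theta=\Theta_V\le B^*$ is solvable, so $\Theta=1$. ∎

Thus $C(v)\cong\mathrm{SL}_2(k)*\mathrm{SL}_2(k')$, the group $T$ is the product of the diagonal tori, and (R) holds with $n=6$. Moreover $C(V)=T\langle w\rangle$, and every element of $wT$ is an involution inverting $T$. Also $B^*=T$.

### 6.2. Elimination of the exotic configuration

Fix $z\in V^\#$. Let $Y$ be a product of two root groups, one from each factor of $C(z)$.

**Proposition 6.2.** The group $C^\circ(Y)$ is admissible and properly contains $Y$.

*Proof.* Let $v$ be an involution. Call an element of $C(v)$ *regular* if it is a product of two nontrivial unipotent elements, one from each factor. All pairs $(v,u)$ with $u$ regular in $C(v)$ are conjugate in $G$.

Fix a regular $u\in Y$. Then $C(u)\cap C(z)=\langle z\rangle\times Y$, so $\langle z\rangle$ is a Sylow 2-subgroup of $C(u)$. Hence $H=C^\circ(u)$ is a $2^\perp$-group by Fact 1(b), and is solvable by Fact 3. It is $V$-invariant, with $C_H(z)=Y$ and $C_H(V)=1$. So its subgroup $C^\circ(Y)$ is admissible.

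Suppose for a contradiction that $C^\circ(Y)=Y$. Then $N^\circ(Y)$ centralizes the finite group $C(Y)/Y$. It therefore normalizes $\langle z\rangle\times Y$, and so centralizes $z$. Thus $N^\circ(Y)=TY$. The only central involution of $TY$ is $z$, so
$$N(Y)\le C(z).\tag{6.1}$$

**Step 1.** *Suppose that $k$ and $k'$ have the same characteristic, and also the same rank if that characteristic is 0. Then $C(u)=\langle z\rangle\times Y$.*

In characteristic $p>0$, put $Q=U_p(H)$. In characteristic 0, put $f=\operatorname{rk}k$ and $Q=U_{0,f}(H)$. In the latter case each $C_H(v)$, $v\in V^\#$, lies in a product of Borel subgroups of the factors of $C(v)$, so $r(H)\le f$ by (2.1).

In both cases $Q$ is nilpotent, is normal in $C(u)$, and contains $Y$. By (6.1), $N_Q(Y)\le C_H(z)=Y$, so $Q=Y$. Hence $C(u)\le N(Y)\le C(z)$, as required.

**Step 2.** *$C_T(\rho)=1$.*

Otherwise $C_T(\rho)$ is a nontrivial abelian $W$-invariant $2^\perp$-group inverted by $-1$. So some $t_0\ne1$ in it is fixed by a reflection $s$. The diagonal automorphism of $L_s$ induced by $t_0$ commutes with the Weyl reflection, so it has order at most 2. Hence $t=t_0^2\ne1$ centralizes $L_s$ and its conjugates under $\rho$.

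Put $K=C^\circ(t)$. Then $W(K)$ contains $\langle s,\rho\rangle\cong\mathrm{Sym}_3$, but does not contain $-1$. So $\overline K$ has a single component, of type $A_2$. Since $w$ normalizes $K$, Lemma 3.2 gives $O(K)\le B^*=T$. The normal subgroup $C_K(O(K))$ therefore contains $D$, and so covers the component. By Fact 3, the last term $J$ of its derived series is a quasisimple algebraic group of type $A_2$, over a field $\ell$ say. It contains $D$ and is normalized by $w$.

The involution $w$ inverts a maximal torus of $J$, so in suitable coordinates it acts as inverse transpose. Thus
$$J_0=C_J^\circ(w)\cong\mathrm{SO}_3(\ell)\cong\mathrm{PSL}_2(\ell),\qquad V\le J_0.$$
The projections of $J_0\le C(w)$ to $\mathrm{PSL}_2(k)$ and $\mathrm{PSL}_2(k')$ are nontrivial on $V$, hence injective. They carry a Borel subgroup into Borel subgroups. Passing to derived subgroups, we get definable embeddings of $\ell^+$ into $k^+$ and $(k')^+$. So the hypothesis of Step 1 holds.

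We also see that a nontrivial unipotent element $u'\in J_0$ is regular in $C(w)$. Step 1 gives $C(u')\le C(w)$. But $C_J(u')$ has dimension at least 2 over $\ell$, whereas $C_{J_0}(u')$ has dimension 1. This contradiction proves Step 2.

If $T$ had an element of order 3, then $\rho$ would fix one. So **both fields have characteristic 3**, and Step 1 applies.

**Step 3.** *There are elements $a,b,c$ of orders $2,3,7$ such that:*

* *$\langle c\rangle\rtimes\langle b\rangle$ is a Frobenius group of order 21;*
* *$C(b)=\langle a\rangle\times Y_b$, where $Y_b$ is conjugate to $Y$;*
* *$a$ does not normalize $\langle c\rangle$.*

We have $C(A)=C_T(w)\langle w\rangle=A$. The elements $x\in D$ of order 4 satisfy $w^x=wx^2$, so they induce on $A$ all the transvections fixing $V$ pointwise. The same argument applies to every four-subgroup of $A$, since each is conjugate to $V$. Hence $N(A)/A\cong\mathrm{GL}_3(2)$.

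By the Schur–Zassenhaus theorem, a Frobenius subgroup of order 21 lifts to a subgroup $\langle c\rangle\rtimes\langle b\rangle$ of $N(A)$. Let $C_A(b)=\langle a\rangle$. The four-group $[A,b]$ embeds in both simple quotients of $C(a)$, and $b$ acts nontrivially on it. So $b$ has nontrivial image in both quotients. As the characteristic is 3, $b$ is regular in $C(a)$, and Step 1 gives $C(b)$. Finally $1\ne[a,c]\in A$, so $a$ does not normalize $\langle c\rangle$.

**Step 4.** *The element $c$ is not conjugate into $T$.*

Otherwise we may conjugate the triple $(a,b,c)$ and assume that $c\in T$. By Fact 4, $C^\circ(c)$ is generated by $T$ and those $L_s$ that centralize $c$. If there were two such $L_s$, a nontrivial rotation in $W$ would fix $c$. Then $-1$ or $\rho$ would fix $c$, which is impossible.

If $C^\circ(c)=TL_s$, then $b$ normalizes its derived subgroup $L_s$, and so centralizes the unique involution of $L_s$. That involution must be $a$. Hence $a$ centralizes $c$, contrary to Step 3.

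So $C^\circ(c)=T$. Then $b$ normalizes $T$ and induces $\rho^{\pm1}$. By Step 2, the endomorphism $x\mapsto[x,b]$ of $T$ is injective, hence surjective. Thus $bT=b^T$. Since $b^w\in bT$, some element of $wT$ centralizes $b$. This element is an involution, so it is $a$. It inverts $c$, again contrary to Step 3.

**Step 5.** *The final contradiction.*

By Fact 1(a), every 7-torus is conjugate into $T$. So Step 4 and Fact 1(b) give
$$U_7(C^\circ(c))\ne1.$$
We need three observations.

(α) *If $K<G$ is definable and connected, then $U_7(K)$ is 7-unipotent.* The centralizer of an involution has no element of order 9. So neither $G$ nor any definable section of $G$ has an element of order 18. Every component of $\overline K$ therefore has characteristic 3. Hence $U_7(K)\le O(K)$, and Fact 5(a) applies.

(β) *A nontrivial 7-unipotent subgroup lies in a unique maximal one.* Otherwise choose distinct maximal ones $P_1,P_2$ with $R=(P_1\cap P_2)^\circ\ne1$ of maximal rank. By (α), $U_7(N^\circ(R))$ lies in a maximal 7-unipotent subgroup $P_3$. Since $N^\circ_{P_i}(R)>R$, we get $P_1=P_3=P_2$, a contradiction.

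(γ) *If $1\ne x\in T\cup Y$, then $U_7(C^\circ(x))=1$.* This group is $V$-invariant, and no $C(v)$ contains a nontrivial 7-unipotent subgroup. So the assertion follows from (α) and Fact 2.

Let $P$ be the maximal 7-unipotent subgroup containing $U_7(C^\circ(c))$, and put $K=N^\circ(P)$. By (β), $b$ normalizes $P$ and $K$. The group $C_K^\circ(b)\le Y_b$ is 3-unipotent and normalizes $P$, so it centralizes $P$ by Fact 5(a). By (γ) it is trivial. Thus $C_K(b)$ is finite.

For every definable $b$-invariant $K_1\le K$, the set $b^{K_1}$ is then generic in $bK_1$. Genericity passes to quotients, so $b$ has finite centralizer on every definable $b$-invariant section of $K$.

The group $\overline K$ has at most two components, each of Lie rank at most 2. The element $b$ of order 3 would normalize each component and induce an inner automorphism on it, with infinite centralizer. So there are no components, and $K$ is solvable.

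On each factor of the derived series of $K$, the endomorphism $x\mapsto[x,b]$ has finite kernel and is therefore surjective. Induction on the derived length gives $bK=b^K$. So all elements of $bK\cup b^{-1}K$ have order 3.

We now use a classical calculation going back to Burnside. For $h\in K$ and $e\in b^{\pm1}K$,
$$1=(he^{-1})^3=h\,h^e\,h^{e^2}.$$
Replacing $h$ by $h^{-1}$ and inverting gives $h^{e^2}h^eh=1$. Hence $h$ commutes with $h^e$. For $g\in K$ we have $h^g=(h^{bg}h^{b^2g})^{-1}$, so $h$ commutes with all its $K$-conjugates. In particular $h$ centralizes the connected group $[h,P]$. Whether or not $[h,P]$ is trivial, it follows that
$$C_P^\circ(h)\ne1\qquad\text{for all }h\in K.\tag{6.2}$$

By (α), (β) and (6.2), for $1\ne h\in K$ the group $P$ is the unique maximal 7-unipotent subgroup containing $U_7(C^\circ(h))$. Thus $K\cap K^g=1$ for $g\notin N(P)$. The union of the conjugates of $K^\#$ therefore has rank
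$$\operatorname{rk}(G/N(P))+\operatorname{rk}K=\operatorname{rk}G.$$
By (γ) and (6.2), this union is disjoint from the union of the conjugates of $T$. The latter is also generic, by Fact 1(a). This contradicts the connectedness of $G$. ∎

### 6.3. Six consecutive root groups

For any labelling as in §4, let $z_j$ be the involution of $V$ centralizing $X_j$. It centralizes $X_m$ if $m\equiv j\pmod3$, and inverts $X_m$ otherwise.

**Lemma 6.3.** The group $Q_j=O(C^\circ(X_j))$ is admissible and is normalized by $L=\langle X_{j+3},X_{j-3}\rangle$. The quotient $Q_j/X_j$ is abelian, and
$$\Sigma(Q_j)=\{j\}\cup\{m\not\equiv j\ (\mathrm{mod}\ 3):[X_m,X_j]=1\}.$$

*Proof.* Put $K=C^\circ(X_j)$. Then $C_K(z_j)=X_jL$. Some maximal 2-torus of $K$ contains $z_j$, and so lies in $X_jL$. Thus $K$ is nonsolvable of Prüfer 2-rank 1, and $\overline K$ is $\mathrm{SL}_2$ or $\mathrm{PSL}_2$. It contains a quaternion group of order 8 coming from $L$. So it is $\mathrm{SL}_2$, and $\bar z_j$ is central. Hence $Q_j$ contains every root group in $K$ that is inverted by $z_j$.

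The group $C_{Q_j}(z_j)$ is a normal $2^\perp$-subgroup of $X_jL$ containing $X_j$, so it equals $X_j$. This gives admissibility and the formula for $\Sigma(Q_j)$. By Fact 2, $z_j$ acts without fixed points on $Q_j/X_j$, so this quotient is abelian. ∎

By Proposition 6.2 and Lemma 4.1, some root group $X_0\not\le C(z)$ centralizes $Y$. Let $s'$ be its reflection, and let $\pm s$ be the reflections of the two factors of $Y$. One of $\pm ss'$ has order 6. Label the corresponding factor of $Y$ as $X_1$. The other factor is then $X_{-2}$ or $X_4$.

The set $\Sigma(Q_0)$ is invariant under $i\mapsto-i$. So it contains
$$\{0,\pm1,\pm2\}\qquad\text{or}\qquad\{0,\pm1,\pm4\}.$$
In the first case the admissible group $Q_0X_3$ contains $X_{-2},\dots,X_3$, and $G$ is algebraic by Lemma 4.2.

It remains to exclude the second case. There, by the action of $W$, the groups $X_0,X_4,X_8$ commute pairwise. Their product is normal in $Q_0$, since $Q_0/X_0$ is abelian. It is therefore normalized by $X_{\pm1}$. Using $i\mapsto i+4$, we see that it is normalized by every $X_j$ with $j$ odd. Using $i\mapsto i+2$, the same holds for the abelian admissible group
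$$Z=X_2X_6X_{10}.$$
Since $C_Z(z_j)=X_j$ for $j=2,6,10$, we have $\Sigma(Z)=\{2,6,10\}$.

The set $\Sigma(Q_1)$ contains $0$, and contains $2$ by the symmetry $i\mapsto2-i$. So it does not contain the opposite indices $6$ and $8$. By Lemma 6.3 it does not contain $4$ or $10$. In particular $Z\cap Q_1=X_2$.

The group $R=\langle X_2,X_4\rangle\le Q_1X_4$ is admissible, and is invariant under the reflection $i\mapsto6-i$. Hence $0\notin\Sigma(R)$, since otherwise $6\in\Sigma(R)$ too. It follows that $S=R\cap Q_1$ is generated by $X_2$ and root groups of odd index, and does not contain $X_0$.

Clearly $X_4$ normalizes $S$. Also $X_{10}$ centralizes $X_2$, and for odd $j\in\Sigma(S)$ we have
$$[X_{10},X_j]\le Z\cap Q_1=X_2.$$
So $\langle X_4,X_{10}\rangle$ normalizes $S$. But the reflection of this group is $i\mapsto2-i$, which carries $X_2\le S$ to $X_0\not\le S$.

This contradiction completes case (iv), and with it the proof of the Theorem. ∎
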